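\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Proof of a sharp mass-angular momenta inequality for $U(1)^2$ invariant black holes of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
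\maketitle

\begin{abstract}
We study maximal, asymptotically flat, $U(1)^2$ invariant initial data for the five-dimensional Einstein equations, in Brill form, with one black hole end and an arbitrary interval structure. Order the angular momenta so that $|J_1|\le|J_2|$. We prove that $m^3\ge\frac{27\pi}{32}(|J_1|+|J_2|)^2$ if $|J_2|\le3|J_1|$, and that $m^3\ge\frac{27\pi}{4}|J_1|(|J_2|-|J_1|)$ otherwise. For $J_1\neq0$, equality characterizes the extreme Myers-Perry black hole in the first range and the extreme black ring in the second. The inequality is global and does not depend on the topology. In particular it covers black lenses and data with any number of two-cycles, for which no extreme vacuum solution is available for comparison.
\end{abstract}

\section{Statement of the main result}

For maximal axisymmetric vacuum data with one black hole in $3+1$ dimensions, Dain \cite{Dain} proved that $m^2\ge|J|$. In $4+1$ dimensions the natural symmetry group is $U(1)^2$ and there are two angular momenta. The data can then have infinitely many topologies, which are recorded by the interval (or rod) structure of the orbit space.

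Alaee and Kunduri \cite{AK} showed that an extreme stationary black hole obeying certain bounds is a local minimum of the mass among data with the same angular momenta and interval structure. They raised the problem of a global inequality for arbitrary interval structures. With Khuri they later obtained global inequalities for two structures, those of the Myers-Perry black hole \cite{AKK16} and of the extreme black ring \cite{AKK17}. Each of these results compares the data with an extreme vacuum solution of the same topology, and such solutions are known only for these two structures. The recent comparison theorem \cite{AKK26} allows general toric topologies but does not involve angular momentum. Here we prove one explicit, sharp inequality for all interval structures with one black hole.

\begin{Def}\label{data}
A smooth $U(1)^2$ invariant data set $(\Sigma,h,K)$ is \emph{admissible} if the following hold.
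\begin{enumerate}[(i)]
\item $\Tr_hK=0$, $R_h\ge|K|^2$ and $(\Div_hK)(\partial_{\phi^i})=0$, where $\partial_{\phi^1},\partial_{\phi^2}$ are the $2\pi$-periodic Killing fields.
\item The orbit space is the half plane $\{\rho\ge0\}$ with the origin removed, and
\[
h=e^{2\nu}(d\rho^2+dz^2)+\lambda_{ij}(d\phi^i+A^i)(d\phi^j+A^j).
\]
The origin and finitely many corners divide the axis $\rho=0$ into intervals $I$. On each of them a Killing field $v_I^i\partial_{\phi^i}$ vanishes, where $v_I\in\mathbb Z^2$ is primitive. The lowest interval carries $(1,0)$ and the highest carries $(0,1)$.
\item Let $r=\sqrt{\rho^2+z^2}$ and $x=(\sqrt{r+z}\,e^{i\phi^1},\sqrt{r-z}\,e^{i\phi^2})\in\R^4$. Near infinity $R_h$ is integrable, $h-\delta=O_1(|x|^{-1-\kappa})$ and $K=O(|x|^{-2-\kappa})$ for some $\kappa>0$.
\item Near the origin $e^{\pm\nu}$, $\lambda^{\pm1}$ and $|K|$ are $O(\rho^{-n})$ for some $n$.
\end{enumerate}
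\end{Def}

\begin{remark}
The origin represents the black hole end. Condition (iv) holds for asymptotically flat, cylindrical and Kaluza-Klein ends. As in \cite{AK,AKK16,AKK17}, the existence of the coordinates in (ii) is a hypothesis. We assume neither $t-\phi^i$ symmetry nor orthogonal transitivity.
\end{remark}

Let $m$ be the ADM mass and $J_1,J_2$ the angular momenta. After replacing $z$ by $-z$ and exchanging $\phi^1,\phi^2$ if necessary, we may assume $|J_1|\le|J_2|$.

\begin{thm}\label{main}
Let $(\Sigma,h,K)$ be admissible, with $|J_1|\le|J_2|$.
\begin{enumerate}[(a)]
\item For every interval structure, $m\ge f(J_1,J_2)$, where
\begin{equation}\label{f}
f(J_1,J_2)^3=\begin{cases}
\dfrac{27\pi}{32}\,(|J_1|+|J_2|)^2,& |J_2|\le3|J_1|,\\[3mm]
\dfrac{27\pi}{4}\,|J_1|\,(|J_2|-|J_1|),& |J_2|\ge3|J_1|.
\end{cases}
\end{equation}
\item If no interval in $z>0$ carries $\pm(1,0)$, then $m^3\ge\frac{27\pi}{32}(|J_1|+|J_2|)^2$ in both ranges.
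\item Let $J_1\ne0$. Equality holds in (a) if and only if the data are the canonical slice of an extreme Myers-Perry black hole with $|J_2|\le3|J_1|$, or of an extreme black ring. Equality holds in (b) if and only if they are the canonical slice of an extreme Myers-Perry black hole.
\end{enumerate}
\end{thm}

For (c) we use the following known facts \cite{MP,PS,AKK16,AKK17}. Extreme Myers-Perry solutions exist for all $J_1J_2\ne0$, and extreme rings exist for all $|J_2|>3|J_1|>0$. Their canonical slices are admissible, and their masses are given by the first and second expression in \eqref{f} respectively.

A consequence of (a) is the product inequality $m^3\ge\frac{27\pi}{8}|J_1J_2|$ in every topology. Part (b) contains the inequality of \cite{AKK16}. Three further cases illustrate the theorem.
\begin{enumerate}
\item \emph{Black rings.} The intervals in $z>0$ carry $(1,0),(0,1)$. The bound in \cite{AKK17} is the second expression in \eqref{f}. For $|J_2|<3|J_1|$ our bound on $m^3$ exceeds it by $\frac{27\pi}{32}(3|J_1|-|J_2|)^2$. Our proof also does not need the corner to lie where that of the extreme ring does.
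\item \emph{Black lenses.} The intervals in $z>0$ carry $(1,n),(0,1)$ with $n\ge2$, so the end has cross-section $L(n,1)$. Part (b) gives the Myers-Perry inequality for either ordering of the angular momenta.
\item \emph{Doubled rings.} The complete slice of a non-extreme ring has two flat ends, and its intervals in $z>0$ carry $(0,1),(1,0),(0,1)$. As noted in \cite{AKK17}, this topology lies outside the class treated there. Part (a) applies to it. Thin rings violate the Myers-Perry inequality, so the hypothesis in (b) cannot be dropped even when the end has cross-section $S^3$.
\end{enumerate}
Non-maximal data and data with several black hole ends are not treated here.

The proof minimizes the mass functional first over maps and then over the lengths of the intervals, which are allowed to collapse. The main point is that the second minimum can only have the structure of a sphere or a ring. Lowering the energy by moving the singularities of a harmonic map, and then controlling the angle defects, is the strategy of Han, Khuri, Weinstein and Xiong in $3+1$ dimensions \cite{HKWX1,HKWX2}; see also Li and Sun \cite{LS} for degenerating rods. In our problem an individual defect has no definite sign. We bound pairs of defects instead, using the monodromy of the linear system of \cite{BZ,BM}. Rationality of such matrices is known under regularity hypotheses at the axis \cite{LT,ST,DMT}. We derive it from the weaker estimates available for our minimizers. The realization of the monodromy in an indefinite inner product space is a finite-dimensional case of a construction of Krein and Langer \cite{KL}.

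Section \ref{critical} constructs the minimizing maps and Section \ref{monodromy} determines their monodromy. Section \ref{minima} treats the interval lengths. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Critical points of the mass functional $\M$}\label{critical}

We regard functions of $(\rho,z)$ as axisymmetric functions on $\R^3$. The symbols $\nabla$, $\Div$, $\Delta$ and $dx$ refer to $\R^3$. A positive definite $2\times2$ matrix $\lambda$ and a vector $Y\in\R^2$ define a point
\[
\Phi=\begin{pmatrix}X^{-1}&-X^{-1}Y^t\\-X^{-1}Y&\lambda+X^{-1}YY^t\end{pmatrix},\qquad X=\det\lambda,
\]
of the nonpositively curved space $SL(3,\R)/SO(3)$. Put
\[
\J=\Phi^{-1}d\Phi,\qquad|\nabla\Phi|^2=\tfrac18\Tr(\J\cdot\J),\qquad
\mathcal T=\frac{\nabla Y^t\lambda^{-1}\nabla Y}{4X}.
\]
The energy density $|\nabla\Phi|^2$ depends on $Y$ only through the summand $\mathcal T$. The harmonic map equation is $\Div\J=0$, and it implies $\Delta\log X=-4\mathcal T$.

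In Section \ref{proof} the black hole end will be replaced by a short horizon interval. This leads to the following boundary data.

\begin{Def}
A \emph{configuration} $\D$ consists of an interval $H=[-\eps,\eps]$ with $\eps>0$, constants $Y_\pm\in\R^2$, finitely many corners $c\in\R\setminus H$, and a primitive vector $\pm v_I\in\mathbb Z^2$ for each of the open \emph{axis intervals} $I$ into which the corners divide $\R\setminus H$. The lowest and highest intervals carry $(1,0)$ and $(0,1)$, and the two vectors at a corner are independent. We set $J=\frac\pi4(Y_+-Y_-)$. The corners and the points $\pm\eps$ are called \emph{junctions}.

We call $\D$ a \emph{sphere} if it has no corner. We call it a \emph{ring} if it has one corner and the two intervals adjacent to $H$ carry parallel vectors.
\end{Def}

We first build a model map. Let
\[
r_c=\sqrt{\rho^2+(z-c)^2},\qquad\mu_c=r_c+z-c,\qquad e^{2\omega}=\rho^2\mu_{-\eps}/\mu_\eps .
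\]
Label the lowest interval $1$ and the highest $2$, and alternate the labels from each end towards $H$. Let $D_i$ be the product of $\mu_{c'}/\mu_c$ over the intervals $(c,c')$ with label $i$, where $\mu_{-\infty}=1$ and $\mu_{+\infty}=\rho^2$. Then $\log D_i$ is harmonic and $D_1D_2=e^{2\omega}$.

Choose smooth maps $g$ and $Y_*$ from the closed half plane to $SL(2,\R)$ and $\R^2$, independent of $\rho$ near the axis and constant near each junction. On an axis interval with label $i$, the $i$th column of $g$ is to be parallel to $v_I$, and $Y_*=Y_\pm$ according to the sign of $z$. For large $r$ we require that $g=1$ and that $Y_*$ is homogeneous of degree zero. To obtain $g$, prescribe it along the axis from each end, choosing the signs of the $v_I$ in turn, and close the path along $H$ to a contractible loop. Set
\[
\mathcal S=\begin{pmatrix}1&Y_*^t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&g\end{pmatrix}\diag(e^\omega,D_1^{-1/2},D_2^{-1/2}),\qquad
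\Phi_*=(\mathcal S\mathcal S^t)^{-1}.
\]
In the frame $\mathcal S$, the current of $\Phi_*$ satisfies
\begin{equation}\label{model}
\J_*=\Lambda+O((1+r)^{-5/2}),\qquad\Div\J_*=O((1+r)^{-7/2}),
\end{equation}
where $\Lambda=\diag(-2d\omega,d\log D_1,d\log D_2)$. Near an axis interval this holds because $g^{-1}\partial_zg$ preserves the $i$th coordinate line. At infinity it holds because $dY_*$ is weighted by $r^{-3/2}$.

For any map $\Phi$ put $\hat\Phi=\mathcal S^t\Phi\mathcal S$, and let $\hat\Phi^\circ$ be its off-diagonal part. Let $\mathcal A(\D)$ be the class of smooth maps on $\rho>0$ for which $\hat\Phi$ is bounded, $\hat\Phi=1+o(r^{-1/2})$ at infinity, and $\hat\Phi^\circ\to0$ as $\rho\to0$ for each $z$ in an axis interval. This class does not depend on the choice of $g$ and $Y_*$. We measure vectors and matrices with $\Phi$, or equivalently in the frame $\mathcal S$.

We renormalize the energy in two ways. First fix $\eta\in\R^2$ of irrational slope and let $\beta=\frac12\log(X/|\eta|_\lambda)$. Let $\Pi$ and $\Pi'$ be the $\Phi$-orthogonal projections onto the mutually orthogonal vectors $(1,0,0)$ and $\Phi^{-1}(0,-\eta^2,\eta^1)$. With $\Xi=2(\Pi'-\Pi)$ we have $d\beta=\frac18\Tr(\Xi\J)$ and $\Tr\Xi^2=8$. Hence
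\[
|\nabla\Phi|^2=L_0+\Div\Z_0,\qquad L_0=\tfrac18|\J-\Xi\,d\omega|^2,\qquad\Z_0=(2\beta-\omega)\nabla\omega .
\]
Second, following \cite{AKK16}, put $\vartheta=\log(\mu_0/\rho)$ and write
\[
\lambda=\rho e^{2U}\begin{pmatrix}e^{V+\vartheta}\cosh W&\sinh W\\ \sinh W&e^{-V-\vartheta}\cosh W\end{pmatrix}.
\]
Then $|\nabla\Phi|^2=L_\infty+\Div\Z_\infty$, where
\begin{align*}
L_\infty&=3|\nabla U|^2+\tfrac14\left(|\nabla V|^2+|\nabla W|^2+\sinh^2W\,|\nabla(V+\vartheta)|^2\right)+\mathcal T,\\
\Z_\infty&=(3U+\log\rho)\nabla\log\rho+\tfrac12V\nabla\vartheta .
\end{align*}
Fix a compactly supported cutoff $0\le\zeta(r)\le1$, equal to one on an open ball containing the junctions of all configurations under consideration. With $\Z=\zeta\Z_0+(1-\zeta)\Z_\infty$ define
\begin{gather}
L=|\nabla\Phi|^2-\Div\Z=\zeta L_0+(1-\zeta)L_\infty+\nabla\zeta\cdot(\Z_\infty-\Z_0),\label{L}\\
\M_\D(\Phi)=\frac14\int_{\R^3}L\,dx+\frac\pi2\sum_I\int_I\zeta\log\left(\sqrt{2|z|}\,|\det(\eta,v_I)|\right)dz.\label{M}
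\end{gather}
On $\mathcal A(\D)$ the last term of \eqref{L} is $O((1+|\log\rho|)/\rho)$ with compact support, and the other two are nonnegative. So $\M_\D$ takes values in $(-\infty,\infty]$.

\begin{lemma}\label{exist}
There is a harmonic map $\Phi_\D\in\mathcal A(\D)$ with the following properties, where $d=\dist(\Phi_\D,\Phi_*)$ and $E=|\J-\J_*|^2$.
\begin{enumerate}[(a)]
\item $d\le C/(1+r)$ and $\rho|\J|\le C$.
\item For every ball in $\R^3$,
\[
\int_{B_s(x)}\frac{E(x')}{|x-x'|}\,dx'\le C\sup_{B_{2s}(x)}\left(d^2+s^2d\,|\Div\J_*|\right).
\]
In particular $E$ is integrable, and $s^{-1}\int_{B_s(x)}E\to0$ as $s\to0$.
\item If $x$ lies on the axis and $s_n\to0$, a subsequence of $\hat\Phi_\D(x+s_n\,\cdot\,)$ converges locally smoothly in $\rho>0$ to a constant matrix. This matrix is diagonal unless $x$ is interior to $H$.
\item $L_0\le C(E+\sum_cr_c^{-2})$ on bounded sets, where $c$ runs over the junctions, and $L_\infty\le C(E+r^{-4})$ where $\zeta\neq1$. Hence $\M_\D(\Phi_\D)$ is finite.
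\end{enumerate}
\end{lemma}

\begin{proof}
(a) We follow \cite{W,KWY}. Solve the Dirichlet problem with boundary values $\Phi_*$ on an axisymmetric exhaustion of $\{\rho>0\}$ \cite{Ham}. Nonpositive curvature gives $\Delta d\ge-C|\Div\J_*|$. So $d$ is bounded by a multiple of the Newtonian potential of $|\Div\J_*|$, which is $O((1+r)^{-1})$. A ball of radius $\rho/2$ therefore has image of bounded diameter, and Cheng's gradient estimate \cite{Cheng} gives $\rho|\J|\le C$. A subsequence converges to $\Phi_\D$.

(b) Mazur's identity \cite{Mazur} reads
\[
\Delta\Tr(\Phi_*^{-1}\Phi)=\Tr\left(\Phi_*^{-1}(\J-\J_*)^t\cdot\Phi(\J-\J_*)\right)-\Tr\left((\Phi_*^{-1}\Phi-1)\Div\J_*\right).
\]
The right side is at least $C^{-1}E-Cd\,|\Div\J_*|$, and $0\le\Tr(\Phi_*^{-1}\Phi)-3\le Cd^2$. The axis is polar, so it is removable for bounded subharmonic functions. The Riesz representation on $B_{2s}(x)$ gives the estimate. For $s=|x|/4$ large its right side is $O(|x|^{-2})$, which gives integrability at infinity.

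(c) By \eqref{model}, $d\hat\Phi-\frac12[\hat\Phi,\Lambda]=O(\sqrt E+(1+r)^{-5/2})$. The first term is symmetric and the second antisymmetric, so each obeys this bound. Any two diagonal entries of $\Lambda$ differ in norm by at least $|\nabla\omega|-C(1+r)^{-2}$. Thus
\begin{equation}\label{hat}
|\nabla\hat\Phi|+|\nabla\omega|\,|\hat\Phi^\circ|\le C\left(\sqrt E+(1+r)^{-2}\right).
\end{equation}
Together with (b) and interior estimates, this proves (c). It follows that $\Phi_\D\in\mathcal A(\D)$.

(d) In the frame $\mathcal S$, the vector $(1,0,0)$ is parallel to the zeroth basis vector. Near an interval with label $1$, the covector $(0,-\eta^2,\eta^1)$ makes an angle $O(\sqrt{D_1/D_2})$ with the dual basis vector of index $1$, and similarly for label $2$. Hence $|\Xi\,d\omega-\Lambda|\le C(|\nabla\omega||\hat\Phi^\circ|+\sum r_c^{-1})$ on bounded sets. Both bounds now follow from \eqref{hat}.
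\end{proof}

Write $M(\D)=\M_\D(\Phi_\D)$. The next lemma uses the convexity method of \cite{SZ,AKK16}.

\begin{lemma}\label{min}
$\M_\D(\Phi)\ge M(\D)$ for all $\Phi\in\mathcal A(\D)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the initial velocity of the geodesic from $\Phi_\D(x)$ to $\Phi(x)$. The energy density is convex along this deformation and $\Phi_\D$ is harmonic, so
\[
L(\Phi)-L(\Phi_\D)\ge\Div\mathcal V,\qquad\mathcal V=2\ip{\nabla\Phi_\D}{\xi}-\Z(\Phi)+\Z(\Phi_\D).
\]
Expanding $\beta,U,V$ to first order along the geodesic gives
\[
|\mathcal V|\le C|\xi|\left(\zeta L_0+(1-\zeta)L_\infty\right)^{1/2}(\Phi_\D)+q/\rho,
\]
where $q\le C|\xi|^2$ collects the Taylor remainders.

We have $q\to0$ as $\rho\to0$ for almost every $z$. In the interior of $H$ this holds because $q$ contains the factor $\rho|\nabla\omega|$. On an axis interval both ends of the geodesic approach the diagonal matrices in the frame $\mathcal S$, and in the limit $\beta,U,V$ are affine on this flat.

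Now take a cutoff which is linear in $\log\rho$ for $\delta^2<\rho<\delta$. On bounded sets its gradient contributes $o(1)$ against $\mathcal V$ as $\delta\to0$, by the Cauchy-Schwarz inequality for the first term and dominated convergence for the second. A radial cutoff at large $r$ also contributes $o(1)$, because $|\xi|=o(r^{-1/2})$. Integration proves the lemma.
\end{proof}

We will use the following comparison principle. Let $\Phi,\Phi'$ be harmonic maps whose distance tends to zero at infinity, and let $N$ be a finite union of compact intervals of the axis. Suppose the distance is at most $C_0\log(1/\rho)+O(1)$ near $N$, and is locally bounded away from a compact subset of the interior of $N$. Then
\begin{equation}\label{compare}
\dist(\Phi,\Phi')\le C_0\int_Nr_c^{-1}\,dc .
\end{equation}
Indeed, the left side minus the right side is subharmonic off the axis, bounded above, and tends to zero at infinity.

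\begin{lemma}\label{lsc}
Fix $\eps$, $Y_\pm$ and the vectors $v_I$. Then $M$ is lower semicontinuous in the lengths of the finite axis intervals. This includes length zero, where the interval is deleted and adjacent intervals with parallel vectors are merged.
\end{lemma}

\begin{proof}
Let $\D_n\to\D$. We apply \eqref{compare} to $\Phi_{\D_n}$ and $\Phi_\D$, with $N$ shrinking to the junctions of $\D$. By the form of the model maps, $C_0$ can be taken to be an absolute constant. So the distance tends to zero uniformly away from the junctions, and the maps converge locally smoothly in $\rho>0$. Apply Fatou's lemma to the first two terms of \eqref{L} and dominated convergence to the third. The axis integral in \eqref{M} is continuous.
\end{proof}

\section{Monodromy of the critical points}\label{monodromy}

In this section $\Phi=\Phi_\D$. For $k\in\mathbb C$ let $R^2=(z-k)^2+\rho^2$, and consider the linear system
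\begin{equation}\label{lax}
d\psi+\Omega\psi=0,\qquad
\Omega=\frac12\left(\J-\frac{(z-k)\J+\rho(\J_z\,d\rho-\J_\rho\,dz)}{R}\right).
\end{equation}
With $\xi=z+i\rho$ and $t=R/(\xi-k)$, we have $2\Omega=(1-t)\J_\xi\,d\xi+(1-t^{-1})\J_{\bar\xi}\,d\bar\xi$. This connection is flat because $\Div\J=0$ \cite{BZ,BM}.

For nonreal $k$, the function $R$ lives on a double cover of the half plane with one branch point. The cover is a disc, and the second expression shows that $\Omega$ is smooth on it. So the solutions form a three-dimensional space, on which
\[
F(\psi,\psi')=\psi(R)^t\,\Phi\,\psi'(-R)
\]
is independent of $(\rho,z)$. Evaluation at the branch point shows that $F$ is symmetric and nondegenerate. The dual space consists of the solutions of \eqref{lax} for $\Phi^{-1}$. We also regard $F$ as a map from solutions to dual solutions.

For diagonal maps the system is solved entry by entry, and products of entries correspond to products of solutions. With $\mu=R+z-k$, the basic cases are
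\begin{equation}\label{scalar}
\Phi=\rho^2:\ \ \psi=\mu^{-1},\ F=-1;\qquad
\Phi=\mu_c:\ \ \psi=1+\frac{\rho^2}{\mu\mu_c},\ F=2(k-c).
\end{equation}

We call a family of solutions or dual solutions \emph{holomorphic} at $k_0\in\mathbb C$ if its value at a fixed distant point of the sheet $\operatorname{Re}R>0$ extends holomorphically to $k_0$. Thus $F\psi$ is holomorphic exactly when the value of $\psi$ on the other sheet is. Since $\Tr\Omega=0$ and $\det\Phi=1$, the determinant of $F$ in a holomorphic frame is holomorphic and nowhere zero.

\medskip\noindent\emph{Solutions attached to the axis.} For an axis interval in $\pm z>0$, put $\hat v_I=(Y_\pm\cdot v_I,v_I)\in\R^3$. Fix $z\in I$ and $k\ne z$, and use the sheet on which $R\to z-k$ as $\rho\to0$. On the vertical line through $z$, for small $\rho$, we have $|\Omega_\rho|\le C/|z-k|$ and $|\hat v_I|\asymp\rho$. By the form of $\mathcal S$, the norm of a constant vector grows at most by a factor $C\rho/\rho'$ from height $\rho'$ to height $\rho$. Hence the Volterra equation
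\begin{equation}\label{volterra}
s_I(\rho)=\frac{\hat v_I}{2(z-k)}-\int_0^\rho\Omega_\rho\,s_I\,d\rho'
\end{equation}
has a unique solution of size $O(\rho)$. It is holomorphic in $k$, and the integral is smaller than the first term by a factor $O(\rho/|z-k|)$. Every solution of size $O(\rho)$ on this line is a multiple of it.

For nonreal $k$ the resulting solution of \eqref{lax} does not depend on $z\in I$. To see this, transport along a horizontal segment over $I$ at height $\rho$. There $\Omega_z$ and $\mathcal S^{-1}\partial_z\mathcal S$ are bounded. By Lemma \ref{exist}(c) and dominated convergence, $\Omega_z\hat v_I=\hat v_I/(z-k)+o(\rho)$ in $L^1(dz)$. Gronwall's inequality shows that the form $\hat v_I/(2(z-k))+o(\rho)$ is preserved.

In the same way the covectors $n_\pm=(1,-Y_\pm)$ define dual solutions $s^\pm$. Since $|n_\pm|\asymp\rho$ also at the corners, their Volterra equation is solvable there, continuously in $z$. So $s^+$ is the same for all intervals above $H$, and $s^-$ is the same for all intervals below $H$.

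Let $k_0$ be real. Choosing the base point $z$ on either side of $k_0$ gives the following rule:
\begin{equation}\label{rule}
\begin{split}
&s_I\text{ is holomorphic and nonzero at $k_0$ if $I$ has a point above $k_0$};\\
&Fs_I\text{ is holomorphic and nonzero at $k_0$ if $I$ has a point below $k_0$}.
\end{split}
\end{equation}
The same holds for $s^\pm$ and $F^{-1}s^\pm$, with $I$ replaced by $\{\pm z>\eps\}$.

\begin{lemma}\label{poles}
\begin{enumerate}[(a)]
\item $F$ and $F^{-1}$ are holomorphic away from the junctions. At a junction each has at most a simple pole, with residue of rank at most one.
\item If $c$ is an endpoint of $I$, then $\kappa_{I,c}=\lim_{\rho\to0}\rho^{-1}|v_I|^2_\lambda(\rho,c)$ exists and is positive, and $F(s_I,s_I)\sim-\kappa_{I,c}/(2|k-c|)$ as $k\to c$ in $I$. Likewise $F^{-1}(s^\pm,s^\pm)$ is asymptotic to a negative multiple of $|k\mp\eps|^{-1}$ as $k\to\pm\eps$ in $\R\setminus H$.
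\item On the highest interval, $F^{-1}(s^+,s^+)(z)=-\lim_{\rho\to0}\rho^{-2}X(\rho,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in\bar I$ and $k=c+i\delta$, and rescale by $\delta\to0$. By Lemma \ref{exist}(c), after constant changes of basis and along a subsequence, $\Phi$ converges to a diagonal map of the kind covered by \eqref{scalar}. The error estimate for \eqref{volterra} is scale invariant, so the normalized solutions $s_I,s^\pm$ converge too. For $c\in I$ this gives
\begin{equation}\label{values}
F(s_I,s_I)\sim-\delta^{-2}|v_I|_\lambda^2(\delta,c),\qquad F^{-1}(s^\pm,s^\pm)\sim-\delta^{-2}X(\delta,c).
\end{equation}
At an endpoint it gives $F(s_I,s_I)\sim\mp\delta^{-1}|v_I|^2_\lambda(\delta,c)/(2(k-c))$, with the upper sign if $I$ lies above $c$. The analogous formula holds for $s^\pm$ at $\pm\eps$. So (b) and (c) follow from (a).

Let $c\in I$. Choose a holomorphic frame near $c$ whose first vector is $s_I$ and whose first two vectors span $\ker s^\pm$. This is possible because the constant $s^\pm(s_I)$ is $O(\rho^2)$, hence zero. By \eqref{rule}, the first row of $F$ and the last row of $F^{-1}$ are holomorphic. Numbering the frame $1,2,3$, we find that
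\[
F_{11},\quad F_{12},\quad F_{13},\quad F_{11}F_{22}-F_{12}^2,\quad F_{11}F_{23}-F_{12}F_{13},\quad\det F
\]
are holomorphic. The first and fourth are nonzero at $c$ by \eqref{values}. Solving for $F_{22},F_{23},F_{33}$ in turn shows that $F$ is holomorphic at $c$.

In the interior of $H$ the map $\Phi$ is locally bounded and $\rho\J\to0$. The Volterra equation can then be solved with any constant initial vector, and the result is independent of $z$. This gives a frame which is holomorphic on both sheets, so $F$ is holomorphic there as well.

On the line $z=\operatorname{Re}k$ above the branch point, $R$ is real and $z-k$ is imaginary. Hence \eqref{lax} gives
\begin{equation}\label{growth}
\left|\partial_\rho\log|\psi|^2\right|\le\frac{\|\rho\J_z\|}{\sqrt{\rho^2-(\operatorname{Im}k)^2}},
\end{equation}
with the operator norm on the right, and likewise for dual solutions. Evaluating $F$ at the branch point, we get $F^{\pm1}=O(|\operatorname{Im}k|^{-C})$ in a holomorphic frame. An isolated singularity with such a bound is at worst a pole.

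At a junction $c$, Lemma \ref{exist}(c) shows that the eigenvalues of $\rho\J_z(\rho,c)$ tend to $1,0,-1$. So \eqref{growth} gives $|F^{\pm1}(c+i\delta)|\le\delta^{-1-o(1)}$, and the poles are at most simple. Finally, the $2\times2$ minors of $F$ are the entries of $(\det F)F^{-1}$ and have no double pole. So the residue of $F$ has rank at most one, and the same argument applies to $F^{-1}$.
\end{proof}

From now on assume $J_1J_2\ne0$, and put
\[
\tilde F=-F^{-1},\qquad T=\frac14\int_{\R^3}\mathcal T\,dx,\qquad b=2\eps+\frac{4T}{\pi}>0 .
\]

\begin{lemma}\label{frame}
There is a holomorphic frame $e_0,e_1,e_2$ over $\mathbb C$, with dual frame $e^0,e^1,e^2$, in which $F$ is a real rational matrix. The leading terms at infinity are
\[
F\simeq\begin{pmatrix}-1+\frac bk&O(k^{-1})&-\frac{J_2}{\pi k^2}\\ \cdot&2k&O(k^{-1})\\ \cdot&\cdot&-\frac1{2k}\end{pmatrix},\qquad
\tilde F\simeq\begin{pmatrix}1+\frac bk&-\frac{J_1}{\pi k^2}&O(k^{-1})\\ \cdot&-\frac1{2k}&O(k^{-1})\\ \cdot&\cdot&2k\end{pmatrix}.
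\]
Moreover, $Fe_0$ is holomorphic at the corners below $H$, and $\tilde Fe^0$ is holomorphic at the corners above $H$. If $v_I=(p,q)$, then as $k\to\infty$
\begin{equation}\label{symbol}
s_I=O(k^{-2})\,e_0-\frac{p+o(1)}{2k}\,e_1+(q+o(1))\,e_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_1$ and $s_2$ belong to the lowest and highest intervals. Any contraction of $s_1,s_2,s^\pm$ with $F^{\pm1}$ and the volume form has finitely many poles. Taking the base points at $z=\pm2|k|$ and using \eqref{growth}, we bound it near infinity by powers of $|k|$ and $|k|/|\operatorname{Im}k|$. So it is rational.

Under rescaling at infinity, $\Phi$ converges to the flat map $\diag(\rho^{-2},\mu_0,\rho^2/\mu_0)$. Hence the contractions of $k^{1/2}s_1,k^{1/2}s_2,s^\pm$ have the same limits as for that map. For the flat map, in the unimodular frame given by \eqref{scalar},
\begin{equation}\label{flat}
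F=\diag(-1,2k,-1/(2k)),\qquad s_1=-e_1/(2k),\qquad s_2=e_2,\qquad s^\pm=e^0.
\end{equation}

In general define $e_0=-F^{-1}s^-$, $e_2=s_2$, $e^0=s^+$ and $e^1=-Fs_1$. These are entire and nowhere zero by \eqref{rule}. Evaluation on the axis gives $e^0(e_2)=e^1(e_0)=0$. Liouville's theorem and \eqref{flat} give $e^0(e_0)=1$ and $e^1(e_2)=0$.

On the meromorphic solution $(s_1-e^0(s_1)e_0)/e^1(s_1)$, the pair $(e^0,e^1)$ takes the values $(0,1)$. So its finitely many principal parts are multiples of $e_2$. Remove them by subtracting $e_2$ times a rational function vanishing at infinity, and call the result $e_1$. In this frame $F$ is real and rational, $\det F=1$, the diagonal entries are asymptotic to those in \eqref{flat}, and $F_{12}=O(k^{-1})$. The assertions about $Fe_0$ and $\tilde Fe^0$ follow from \eqref{rule}.

Now fix a point $x_0$ and let $k\to\infty$ on the sheet $R\approx z-k$. Then $\Omega=O(1/k)$, so
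\begin{equation}\label{fixed}
-2k\,s_I(x_0)\to\hat v_I,\qquad-2k\,s^\pm(x_0)\to n_\pm .
\end{equation}
This gives the stated values of $F_{02}=-s^-(s_2)$ and $\tilde F^{01}=s^+(s_1)$. Since $\tilde F^{01}=F_{01}F_{22}-F_{02}F_{12}$, we get $F_{01}=O(k^{-1})$. The other entries follow from the cofactor formula once the coefficient $b$ in $\tilde F^{00}$ is identified.

The function $\log X-2\omega$ is bounded and vanishes at infinity, so it equals $\pi^{-1}\int\mathcal T(x')|x-x'|^{-1}dx'$. By Lemma \ref{exist}(b),(d), the ball $B_{|x|/4}(x)$ contributes $O(r^{-2})$, so this potential is $(4T/\pi+o(1))/r$. Also $2\omega-2\log\rho\sim2\eps/r$. Lemma \ref{poles}(c) now gives $\tilde F^{00}=1+b/k+O(k^{-2})$.

It remains to prove \eqref{symbol}. At $x_0$ the dual solutions $-2ks^\pm$ and $4k^2\det(\,\cdot\,,s_1,s_2)$ tend to $n_\pm$ and $(1,-Y_{-,1},-Y_{+,2})$. These three covectors are independent because $J_1J_2\ne0$, and each equals one on $(1,0,0)$. By \eqref{flat}, each of the three dual solutions takes the value $-2k(1+o(1))$ on $e_0$. Hence $e_0(x_0)/(-2k)\to(1,0,0)$. With \eqref{fixed} this gives $s_I=(p+o(1))s_1+(q+o(1))s_2+O(k^{-2})e_0$. Since $s_1=\tilde Fe^1$, this is \eqref{symbol}.
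\end{proof}

\section{Minima of $M(\D)$ over the interval lengths}\label{minima}

Define the \emph{balanced vectors} $w_I=t_Iv_I$, with $t_I>0$, by two conditions. On the two semi-infinite intervals $t_I=1$. At a corner $c$ between $I$ and $I'$,
\begin{equation}\label{balance}
t_I^2\,\kappa_{I,c}=t_{I'}^2\,\kappa_{I',c}.
\end{equation}
For a smooth metric the limits $\kappa_{I,c}$ and $\kappa_{I',c}$ agree, so $\log t_I$ measures the angle defect on $I$.

\begin{lemma}\label{force}
Let $I$ be a finite axis interval. If $t_I<1$, there are arbitrarily small shortenings of $I$ which decrease $M$, the other lengths being fixed. If $t_I>1$, the same holds for lengthenings.
\end{lemma}

\begin{proof}
Let $\chi$ be a radial cutoff equal to one near $0$. Near each corner $c$ beyond $I$, as seen from $H$, transport $\Phi_\D$ by the map $z\mapsto z+s\delta\chi(r_c/s)$, with $s>0$ and $|\delta|$ small. The result lies in the class $\mathcal A$ of the configuration with these corners moved by $s\delta$. If $I_-$ and $I_+$ lie just below and above $c$, this corner changes the functional by
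\[
\frac14\int(L_0^{\rm new}-L_0)\,dx+\frac\pi2s\delta\log\left|\frac{\det(\eta,v_{I_-})}{\det(\eta,v_{I_+})}\right| .
\]
This expression is unchanged if $\eta$ is replaced by any $\eta'$ not parallel to $v_{I_\pm}$. Indeed, $\beta$ then changes by a bounded function with axis values $\frac12\log|\det(\eta,v_{I_\pm})/\det(\eta',v_{I_\pm})|$, and integration by parts shows that the changes of the two terms cancel. Take $\eta'=w_{I_-}+w_{I_+}$. The second term becomes $\frac\pi2s\delta\log(t_{I_+}/t_{I_-})$.

Divide by $s$ and let $s\to0$ along a subsequence. The deformation preserves $\rho$, and $d\omega=d\log\rho+O(1)$ near $c$. By Lemma \ref{exist}(b)--(d), the first term converges to the same expression for the limiting diagonal map. That expression is a smooth function of $\delta$ which vanishes at zero. It is even, because by \eqref{balance} the limiting map and $\eta'$ are invariant under reflection in $z=c$ combined with $w_{I_-}\leftrightarrow w_{I_+}$. So it is $O(\delta^2)$.

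Sum over the corners and use Lemma \ref{min}. If $\ell=\pm s\delta$ is the change in the length of $I$, then $M$ changes by at most $-\frac\pi2\ell\log t_I+s(O(\delta^2)+o(1))$. Choose first $\delta$ and then $s$ small.
\end{proof}

To estimate the $t_I$ we use the monodromy. By Lemmas \ref{poles} and \ref{frame},
\[
F=2k\,e^1\otimes e^1+F_\infty+\sum_c\varsigma_c\frac{a_c\otimes a_c}{c-k},\qquad
\tilde F=2k\,e_2\otimes e_2+\tilde F_\infty+\sum_c\tilde\varsigma_c\frac{\tilde a_c\otimes\tilde a_c}{c-k}.
\]
The sums run over the junctions, the coefficients are real constants, and $\varsigma_c,\tilde\varsigma_c=\pm1$. At each junction, apply Lemma \ref{poles}(b) to those of $s_I,Fs_I,s^+,F^{-1}s^-$ which are holomorphic there. This shows that all $a_c,\tilde a_c$ are nonzero, and that all signs are $+1$ except for $\varsigma_{-\eps}=\tilde\varsigma_\eps=-1$.

Let $\mathcal P$ be a real space with an orthogonal basis $u_c,u_\infty$, where $\ip{u_c}{u_c}=\varsigma_c$ and $\ip{u_\infty}{u_\infty}=1$. It has exactly one negative direction. Define
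\[
Zu_c=cu_c,\quad Zu_\infty=0,\quad a(x)=\sum_ca_c(x)u_c,\quad
\Gamma(k)x=\sqrt2\,e^1(x)u_\infty+(Z-k)^{-1}a(x).
\]
Then $(F(k)-F(l))/(k-l)=\ip{\Gamma(k)\,\cdot}{\Gamma(l)\,\cdot}$, and the vectors $\Gamma(k)x$ with $k$ real span $\mathcal P$. Define $\tilde u_c,\tilde u_\infty,\tilde Z,\tilde a,\tilde\Gamma$ from $\tilde F$ in the same way, with $e_2$ in place of $e^1$. Since
\[
\tilde F(k)-\tilde F(l)=\tilde F(k)\left(F(k)-F(l)\right)\tilde F(l),
\]
the two spaces are isometric, and we identify them so that $\tilde\Gamma=\Gamma\tilde F$. Thus $\mathcal P$ has two orthonormal bases.

Expanding $\tilde\Gamma=\Gamma\tilde F$ at infinity with Lemma \ref{frame} gives
\[
a(e_2)=-\tilde u_\infty/\sqrt2,\qquad\tilde a(e^1)=u_\infty/\sqrt2,\qquad a(e_0)=\tilde a(e^0)=:\tau .
\]
In particular $u_\infty,\tilde u_\infty,\tau$ are mutually orthogonal. The expansions of $F_{00}$, $F_{02}$ and $\tilde F^{01}$ give
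\begin{equation}\label{charges}
\ip\tau\tau=-b,\qquad|J_2|=\frac\pi{\sqrt2}|\ip{Z\tau}{\tilde u_\infty}|,\qquad|J_1|=\frac\pi{\sqrt2}|\ip{\tilde Z\tau}{u_\infty}| .
\end{equation}

\begin{lemma}
If $y,y'\in\mathcal P$ are orthogonal to $u_\infty$ and $\tilde u_\infty$, then
\begin{equation}\label{identity}
\ip{Zy}{y'}-\ip{\tilde Zy}{y'}=\ip\tau y\ip\tau{y'} .
\end{equation}
\end{lemma}

\begin{proof}
First let $y=\Gamma(k)x=\tilde\Gamma(k)\xi$, where $\xi=-Fx$. Modulo $u_\infty$ and $\tilde u_\infty$ we have $(Z-\tilde Z)y\equiv a(x)-\tilde a(\xi)$. Also $F(x,e_0)=-e^0(x)+\ip\tau y$, so $e^0(x)-\xi(e_0)=\ip\tau y$. Hence
\[
(Z-\tilde Z)y\equiv\ip\tau y\,\tau+\tfrac1{\sqrt2}\ip{u_\infty}y\,a(e_1)-\tfrac1{\sqrt2}\ip{\tilde u_\infty}y\,\tilde a(e^2).
\]
By linearity this holds for all $y\in\mathcal P$, and \eqref{identity} follows.
\end{proof}

Let $C_+$ and $C_-$ be the sets of corners above and below $H$. If $C_+\ne\emptyset$, let $\gamma_+=\lim_{\rho\to0}\rho\lambda_{22}/X$ on the vertical line through the highest corner. If $C_-\neq\emptyset$, let $\gamma_-=\lim_{\rho\to0}\rho\lambda_{11}/X$ on the vertical line through the lowest corner. The proof below shows that these limits exist and are positive. Let $\gamma$ be the smaller of those that are defined. The next lemma is the key estimate.

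\begin{lemma}\label{key}
If $\D$ is neither a sphere nor a ring, there are axis intervals $I,I'$ with
\[
0<\det(w_I,w_{I'})^2\le1-\gamma<1 .
\]
\end{lemma}

\begin{proof}
For corners $c,d$ put $S_{cd}=\ip{u_c}{\tilde u_d}$, $\alpha_c=\ip{u_c}{\tilde u_\infty}$ and $\tilde\alpha_c=\ip{\tilde u_c}{u_\infty}$.

\smallskip\noindent\emph{Step 1: a formula for $w_I$.} Let $I$ lie above $H$, and let $C$ be the set of corners above $I$. By \eqref{rule}, $s_I$ has poles only in $C$, and $Fs_I$ is holomorphic there. So these poles are simple, with residues parallel to $\tilde a_c$. By \eqref{symbol} and partial fractions, there is a vector $y_I$ in the span of $\tilde u_\infty$ and the $\tilde u_c$, $c\in C$, such that
\begin{equation}\label{yI}
\sqrt2\,t_Is_I=\ip{\tilde\Gamma\,\cdot}{y_I},\qquad\text{equivalently}\qquad\sqrt2\,t_IFs_I=-\ip{\Gamma\,\cdot}{y_I}.
\end{equation}
The second form shows that $y_I\perp u_c$ for $c\in C$. For $I$ below $H$ the same argument gives \eqref{yI}, with $C$ the set of corners below $I$ and with the roles of $u$ and $\tilde u$ exchanged. Letting $k\to\infty$ in \eqref{yI} gives, in both cases,
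\[
w_I=\left(\ip{y_I}{u_\infty},\ip{y_I}{\tilde u_\infty}\right).
\]

If $I_-$ and $I_+$ lie just below and above a corner $c$, the residues of \eqref{yI} and Lemma \ref{poles}(b) give
\begin{equation}\label{res}
\ip{u_c}{y_{I_+}}^2=t_{I_+}^2\kappa_{I_+,c}=t_{I_-}^2\kappa_{I_-,c}=\ip{\tilde u_c}{y_{I_-}}^2>0 .
\end{equation}
We claim that for $I$ above $H$,
\begin{equation}\label{cramer}
y_I=\pm\det\begin{pmatrix}\tilde u_\infty&(\tilde u_d)_{d\in C}\\(\alpha_c)_{c\in C}&S_{CC}\end{pmatrix},
\end{equation}
where the determinant is expanded along its first row. This holds for the highest interval. Suppose it holds for $I_+$. In the determinant for $I_-$, the coefficient of $\tilde u_c$ is $\pm\ip{u_c}{y_{I_+}}\ne0$. So the orthogonality conditions on $y_{I_-}$ have full rank, and $y_{I_-}$ is a multiple of this determinant. By \eqref{res} the multiple is $\pm1$, which proves the claim. With the corresponding formula below $H$ we obtain
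\begin{equation}\label{w}
\begin{aligned}
w_I&=\pm\left(-\tilde\alpha_C^t\adj(S_{CC})\,\alpha_C,\ \det S_{CC}\right)&&\text{above }H,\\
w_I&=\pm\left(\det S_{CC},\ -\alpha_C^t\adj(S^t_{CC})\,\tilde\alpha_C\right)&&\text{below }H.
\end{aligned}
\end{equation}

At the highest corner $c\in C_+$, \eqref{res} gives $\alpha_c^2=\lim\lambda_{22}/\rho=\lim|w_{I_-}|_\lambda^2/\rho$. By Lemma \ref{exist}(c), $|w_{I_-}|^2_\lambda\lambda_{22}/X$ tends to $\det(w_{I_-},w_{I_+})^2$, which is nonzero and equals $\alpha_c^2\tilde\alpha_c^2$. Hence $\tilde\alpha_c^2=\gamma_+>0$. Likewise $\alpha_c^2=\gamma_->0$ at the lowest corner $c\in C_-$.

\smallskip\noindent\emph{Step 2: a contraction.} Let $\mathcal P_0=\{u_\infty,\tilde u_\infty,\tau\}^\perp$. Since $\tau$ is timelike, $\mathcal P_0$ is Euclidean. Its dimension $N$ is the number of corners. Put $(i_c,o_c)=(\tilde u_c,u_c)$ for $c\in C_+$ and $(i_c,o_c)=(u_c,\tilde u_c)$ for $c\in C_-$. The statements about $Fe_0$ and $\tilde Fe^0$ in Lemma \ref{frame} say that $i_c\perp\tau$. For $y\in\mathcal P_0$, \eqref{identity} reads
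\[
\sum_{\rm corners}|c|\ip{o_c}y^2+\eps\sum_{c=\pm\eps}\left(\ip{u_c}y^2+\ip{\tilde u_c}y^2\right)=\sum_{\rm corners}|c|\ip{i_c}y^2 .
\]
Let $\mathcal I,\mathcal O:\mathcal P_0\to\R^N$ have components $\ip{i_c}y$ and $\ip{o_c}y$. If $\mathcal Iy=0$, then $y$ is orthogonal to every $u_c$ and to $u_\infty$, so $y=0$. Thus $\mathcal I$ is invertible. With $\mathcal U=\mathcal O\mathcal I^{-1}$ and $B=\diag(|c|^{1/2})$, the identity gives
\begin{equation}\label{contraction}
\|B\,\mathcal UB^{-1}\|\le1 .
\end{equation}

Let $\G=\mathcal I\mathcal I^*$ and $P=\mathcal O\mathcal I^*=\mathcal U\G$. The projection of $i_c$ to $\mathcal P_0$ is $\tilde u_c-\tilde\alpha_cu_\infty$ for $c\in C_+$, and $u_c-\alpha_c\tilde u_\infty$ for $c\in C_-$. In blocks indexed by $C_\pm$ we therefore have
\[
\G_{++}=1-\tilde\alpha_+\tilde\alpha_+^t,\qquad\G_{--}=1-\alpha_-\alpha_-^t,\qquad
P=\begin{pmatrix}S_{++}&-\alpha_+\alpha_-^t\\-\tilde\alpha_-\tilde\alpha_+^t&S_{--}^t\end{pmatrix}.
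\]
So $\G>0$ and $\G_{\pm\pm}\le1$, and $\det\G_{\pm\pm}\le1-\gamma$ whenever $C_\pm\ne\emptyset$.

The off-diagonal blocks of $P$ have rank at most one. Expanding the determinant and comparing with \eqref{w} gives, for $I$ below and $I'$ above $H$,
\begin{equation}\label{minor}
|\det(w_I,w_{I'})|=|\det P_{CC}|,\qquad C=\{\text{corners not between $I$ and $I'$}\}.
\end{equation}

\smallskip\noindent\emph{Step 3: the estimate.} Suppose first that the intervals adjacent to $H$ carry independent vectors. By \eqref{minor}, \eqref{contraction} and Fischer's inequality, their balanced vectors satisfy
\[
0<|\det(w_I,w_{I'})|=|\det\mathcal U|\det\G\le\det\G_{++}\det\G_{--}\le1-\gamma .
\]

Now suppose that they carry parallel vectors. Then $\det\mathcal U=0$, and $N\ge2$ because $\D$ is not a ring. Let $c_\pm\in C_\pm$ be the corners nearest to $H$, when they exist. By \eqref{minor}, each $(\adj P)_{c_\pm c_\pm}$ is a determinant of two balanced vectors. It is nonzero, because the two vectors at a corner are independent.

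The adjugate of a singular contraction has rank at most one and norm at most one. So $\adj\mathcal U=B^{-1}\xi\xi'^tB$ with $|\xi|,|\xi'|\le1$. From $\adj P=\adj\G\,\adj\mathcal U$ we get
\begin{equation}\label{cof}
\frac{(\adj P)_{cc}^2}{|c|}\le\xi_c'^2\sum_d\frac{(\adj\G)_{cd}^2}{|d|}.
\end{equation}
For a unit vector $x$, the number $x^t(\adj\G)x$ is the determinant of $\G$ compressed to $x^\perp$. Fischer's inequality then gives $\|(\adj\G)_{\pm\pm}\|\le\det\G_{\mp\mp}\le1$. Since $\adj\G>0$, the Cauchy-Schwarz inequality yields
\[
\sum_{d\in C_\pm}(\adj\G)^2_{cd}\le(\adj\G)_{cc}\det\G_{\mp\mp},\qquad(\adj\G)_{cc}\le1 .
\]
If both $C_+$ and $C_-$ are nonempty, summing \eqref{cof} over $c=c_\pm$ gives
\[
\sum_{c=c_\pm}\frac{(\adj P)^2_{cc}}{|c|}\le(1-\gamma)\sum_{c=c_\pm}\frac1{|c|}.
\]
So one of the two cofactors has square at most $1-\gamma$. If $C_-$ is empty, then $c=c_+$ is not the highest corner, and \eqref{cof} gives
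\[
(\adj P)_{cc}^2\le(\adj\G)_{cc}=1-\sum_{d\ne c}\tilde\alpha_d^2\le1-\gamma .
\]
The case where $C_+$ is empty is symmetric.
\end{proof}

The two remaining structures can be computed.

\begin{lemma}\label{two}
\begin{enumerate}[(a)]
\item For a sphere, $(3\pi b/4)^3\ge\frac{27\pi}{32}(|J_1|+|J_2|)^2$.
\item Let $\D$ be a ring with corner $c>\eps$, and let $I=(\eps,c)$. If $t_I\ge1$, then $c^3\le2J_2^4/(\pi^2J_1^2)$. If $t_I=1$, then $|J_2|>3|J_1|$ and $(3\pi b/4)^3\ge\frac{27\pi}4|J_1|(|J_2|-|J_1|)$.
\end{enumerate}
For a ring with $c<-\eps$, (b) holds with $|c|$ in place of $c$ and with $J_1,J_2$ exchanged.
\end{lemma}

\begin{proof}
On the Lorentzian plane spanned by $u_{\pm\eps}$, in any orthonormal basis, the form $\ip{Z\,\cdot}{\cdot}$ has two equal diagonal entries $x>0$ and an off-diagonal entry $x'$, with $x^2-x'^2=\eps^2$. The same holds for $-\ip{\tilde Z\,\cdot}{\cdot}$ on the span of $\tilde u_{\pm\eps}$, with entries $\tilde x,\tilde x'$. Put $\hat\tau=\tau/\sqrt b$.

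(a) The two planes have bases $\hat\tau,\tilde u_\infty$ and $\hat\tau,u_\infty$. By \eqref{identity}, $b=x+\tilde x$. By \eqref{charges}, $|J_1|+|J_2|=\pi\sqrt{b/2}\,(|\tilde x'|+|x'|)\le\pi b^{3/2}/\sqrt2$.

(b) Let the unit vector $n$ span $\mathcal P_0$. Here $P=0$ and $\mathcal I$ is invertible, so $u_c\perp n$. After changing signs,
\[
u_c=\theta\hat\tau+\alpha\tilde u_\infty,\qquad\tilde u_c=\psi n+\tilde\alpha u_\infty,\qquad\alpha^2=1+\theta^2,\qquad\psi^2=1-\tilde\alpha^2,
\]
with $\alpha,\tilde\alpha,\psi>0$. By \eqref{w}, $t_I=\alpha\tilde\alpha$. The two planes have bases $n,\ \alpha\hat\tau+\theta\tilde u_\infty$ and $\hat\tau,\ \tilde\alpha n-\psi u_\infty$. Evaluating \eqref{identity} on $n$ and $\hat\tau$, and using \eqref{charges}, we get
\begin{equation}\label{ring}
\begin{gathered}
x+\tilde\alpha^2\tilde x=c\psi^2,\qquad\alpha|x'|=\tilde\alpha|\tilde x'|,\qquad b=c\theta^2+\alpha^2x+\tilde x,\\
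|J_1|=\pi\sqrt{b/2}\;\psi|\tilde x'|,\qquad|J_2|=\pi\sqrt{b/2}\;\alpha|\theta|(c+x).
\end{gathered}
\end{equation}

If $\alpha\tilde\alpha\ge1$, then $\theta^2\ge\psi^2/\tilde\alpha^2$. So $\psi\le|\theta|$ and $\tilde x\le c\theta^2$, which gives $|J_1/J_2|\le\theta^2$. Also $J_2^2\ge\pi^2c^3\theta^4/2$. The bound on $c$ follows.

If $\alpha\tilde\alpha=1$, then $\psi=|\theta|/\alpha$, $\alpha^2x+\tilde x=c\theta^2$ and $b=2c\theta^2$. Moreover $\tilde x^2=\eps^2+\alpha^4(x^2-\eps^2)\le\alpha^4x^2$, so $|\tilde x'|\le\tilde x\le c\theta^2/2$. With $C_1=\pi\psi\sqrt{b/2}$ we have
\begin{equation}\label{ringJ}
|J_1|=C_1|\tilde x'|,\qquad|J_2|=C_1\left(c(1+2\theta^2)-\tilde x\right).
\end{equation}
Hence $|J_2|>3|J_1|$. The function $s\mapsto s(c(1+2\theta^2)-2s)$ is increasing for $s\le c\theta^2/2$, so
\[
|J_1|(|J_2|-|J_1|)\le C_1^2|\tilde x'|\left(c(1+2\theta^2)-2|\tilde x'|\right)\le\tfrac12C_1^2c^2\theta^2\alpha^2=\frac{\pi^2b^3}{16}.\qedhere
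\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $(\Sigma,h,K)$ be admissible. We recall some local computations from \cite[Section 3]{AKK16}. The momentum constraint gives twist potentials $Y=(Y_1,Y_2)$ with
\[
dY_i=2\star\left(K(\partial_{\phi^i})\wedge\partial_{\phi^1}\wedge\partial_{\phi^2}\right).
\]
They take constant values $Y_\pm$ on the half axes $\pm z>0$, and $J=\frac\pi4(Y_+-Y_-)$ for a suitable orientation. Let $\Phi$ be the map defined by $(\lambda,Y)$, and let $\sigma=\nu+\frac12\log X$. The formula for the scalar curvature is
\begin{equation}\label{excess}
\mathcal E:=-(\partial_\rho^2+\partial_z^2)\sigma-|\nabla\Phi|^2
=\tfrac12e^{2\nu}\left(R_h-|K|^2+|K'|^2+\tfrac14|dA|^2\right)\ge0 .
\end{equation}
Here $K'$ is $K$ with its mixed orbit-base components removed; those components are determined by $dY$.

Restrict the data to $r\ge\eps/2$, and use the conformal coordinate $\xi+\eps^2/(4\xi)$ in place of $\xi=z+i\rho$. The semicircle $r=\eps/2$ becomes $H$, and for small $\eps$ we obtain a configuration $\D_\eps$.

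In the new coordinates $\Phi\in\mathcal A(\D_\eps)$. For $\lambda$ this follows from smoothness of $h$ and Definition \ref{data}(iii). For $Y$ it follows by integrating $|\nabla Y\cdot v|\le2e^\nu\sqrt X|v|_\lambda|K|$ from the axis. Near $\pm\eps$ one uses that $e^\omega$ is comparable to the old coordinate $\rho$.

\begin{lemma}\label{mass}
With $\mathcal E$ computed in the new coordinates,
\[
m=\M_{\D_\eps}(\Phi)+\frac14\int_{\R^3}\mathcal E\,dx+O(\eps|\log\eps|).
\]
\end{lemma}

\begin{proof}
Put $\bar\sigma=\sigma-\log\rho+\frac12\log2r$. By \eqref{L} and \eqref{excess}, $\rho(L+\mathcal E)$ is the two-dimensional divergence of
\[
\mathcal W=\bar\sigma\nabla\rho-\rho\nabla\bar\sigma-\rho\Z+\log\rho\,\nabla\rho .
\]
Write $\bar\sigma=3U+\alpha$ and $\rho=r\sin\theta$. The flux through a large semicircle is
\[
\int_0^\pi(\alpha-r\partial_r\alpha-3r\partial_rU)\,r\sin\theta\,d\theta .
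\]
To first order, $h-\delta$ has radial component $2U+2\alpha$ and tangential trace $6U+2\alpha$. Substitution in the ADM integral shows that this flux tends to $2m/\pi$.

Small semicircles about the junctions and the origin contribute nothing in the limit, since $\mathcal W=O(|\log\rho|)$ there. On an axis interval, smoothness gives $|v_I|_\lambda\sim\rho e^\nu$ and $|v_I|^2_\lambda|\eta|^2_\lambda\sim\det(\eta,v_I)^2X$. Hence
\[
\mathcal W^\rho\to\zeta\left[\log\left(\sqrt{2|z|}\,|\det(\eta,v_I)|\right)+\frac12\log\frac{|z|+\eps}{|z|-\eps}\right].
\]
The first term gives the axis integral in \eqref{M}, and the second integrates to $O(\eps|\log\eps|)$.

On $H$ we have $\mathcal W^\rho\to\sigma+1+\frac12\log2|z|$. At $z=\eps\cos\theta$, Definition \ref{data}(iv) gives $\sigma=O(|\log(\eps\sin\theta)|)$. So this integral is also $O(\eps|\log\eps|)$. The divergence theorem completes the proof.
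\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Let $f$ denote the claimed lower bound for $m$, and assume first that $J_1\neq0$. In case (a) we allow all rings. In case (b) we allow only rings with corner below $H$. Fix $\ell_0$ larger than $|c|+1$ for every corner of the data, and larger than the bounds on $|c|$ in Lemma \ref{two} for the allowed rings. Take $\zeta=1$ for $r\le\ell_0+1$.

For $0\le t\le1$, let $\mu_\eps(t)$ be the minimum of $M$ over the sphere and the allowed rings with $|c|\le\ell_0$, with potentials $tY_\pm$. It is attained, by Lemma \ref{lsc}.

\smallskip\noindent\emph{Step 1: $M(\D_\eps)\ge\mu_\eps(1)$.} Let the length of each finite axis interval of $\D_\eps$ vary between zero and its given value. By Lemma \ref{lsc}, $M$ attains its minimum over this box at some $\D$. By Lemma \ref{force}, $t_I\ge1$ for every axis interval of $\D$. Since the $v_I$ are integer vectors, each $|\det(w_I,w_{I'})|$ is then zero or at least one. By Lemma \ref{key}, $\D$ is a sphere or a ring. A ring with corner above $H$ has an interval in $z>0$ carrying $(1,0)$, so it cannot occur in case (b).

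\smallskip\noindent\emph{Step 2: $\mu_\eps(t)\ge\mu_\eps(0)\ge-o(1)$ as $\eps\to0$.} The first inequality follows from Lemma \ref{min} on setting $Y=0$. For $t=0$ the harmonic map is the diagonal model with $g=1$ and $Y_*=0$. Along a subsequence $\eps\to0$, these maps converge to $\diag(\rho^{-2},\mu_c,\rho^2/\mu_c)$ for some $|c|\le\ell_0$. This is the map of Euclidean $\R^4$. The computation in Lemma \ref{mass}, with $\eps=0$, shows that its functional vanishes. Fatou's lemma, as in Lemma \ref{lsc}, gives the claim.

\smallskip\noindent\emph{Step 3: scaling the angular momenta.} Let $t>0$ and let $\D$ attain $\mu_\eps(t)$. If $\D$ is a ring, Lemma \ref{force} gives $t_I\ge1$. Then $|c|<\ell_0$ by Lemma \ref{two}, so $I$ may also be lengthened, and hence $t_I=1$. The corner must lie above $H$, since otherwise $|J_1|>3|J_2|$. In particular $\D$ is a sphere in case (b).

The first expression in \eqref{f} is never smaller than the second. So in all cases Lemma \ref{two} gives
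\[
3T+\frac{3\pi\eps}2=\frac{3\pi b}4\ge t^{2/3}f .
\]
For $0<q<1$, replacing $Y$ by $qY$ in $\Phi_\D$ lowers the functional by $(1-q^2)T$. Thus $\mu_\eps(qt)\le\mu_\eps(t)-(1-q^2)T$. Summing over $t=1,q,\dots,q^{n-1}$ and using Steps 1 and 2, we get
\begin{equation}\label{final}
M(\D_\eps)\ge\mu_\eps(0)+(1-q^2)\sum_{j=0}^{n-1}\left(\frac{q^{2j/3}f}3-\frac{\pi\eps}2\right).
\end{equation}
Let $\eps\to0$, then $n\to\infty$, then $q\to1$. Since $(1-q^2)/(1-q^{2/3})\to3$, we obtain
\begin{equation}\label{liminf}
\liminf_{\eps\to0}M(\D_\eps)\ge f .
\end{equation}
Lemmas \ref{min} and \ref{mass} now give $m\ge f$.

Finally let $J_1=0$. For fixed $\eps$, $M$ is upper semicontinuous in $Y_\pm$, as one sees by adding to $Y$ a small multiple of a function of the type $Y_*$. So \eqref{final} passes to the limit $J_1\to0$. If $f=0$ we use it with $n=0$, which needs no bound from Lemma \ref{two}. Otherwise we are in case (b) with $J_2\neq0$, where $\ell_0$ can be kept fixed as $J_1\to0$.
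\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The extreme solutions named in the theorem give equality. Conversely, suppose $m=f$ and $J_1\neq0$. By Lemmas \ref{min} and \ref{mass} and by \eqref{liminf}, we have $\mathcal E=0$ and $\M_{\D_\eps}(\Phi)-M(\D_\eps)\to0$. Therefore $\Phi$ is harmonic in the original coordinates. Otherwise a variation with compact support in $\rho>0$ would lower $\M_{\D_\eps}(\Phi)$ by a fixed amount for all small $\eps$.

Now keep the original coordinates, and let $\D'_\eps$ have the same corners, vectors and constants $Y_\pm$ as the data. By Definition \ref{data}(iv), $\dist(\Phi,1)=O(|\log\rho|)$ near the origin. So \eqref{compare} gives
\begin{equation}\label{approx}
\dist(\Phi,\Phi_{\D'_\eps})\le C_0\int_{-2\eps}^{2\eps}r_c^{-1}\,dc,
\end{equation}
with $C_0$ independent of $\eps$. The right side tends to zero uniformly near each corner. Since the data are smooth there, the numbers $t_I$ of $\D'_\eps$ tend to one, and $\gamma$ stays bounded away from zero. Lemma \ref{key} then shows that $\D'_\eps$ is a sphere or a ring.

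Suppose it is a ring with $c>0$. In \eqref{ring}, $\alpha$ and $\tilde\alpha$ converge, $\alpha\tilde\alpha\to1$, and $x,\tilde x$ are bounded. In a subsequential limit $x=|x'|$ and $\tilde x=|\tilde x'|$, so $\alpha^2x=\tilde x=c\theta^2/2$. Then \eqref{ringJ} becomes
\[
\left|\frac{J_2}{J_1}\right|=3+\frac2{\theta^2},\qquad|J_1|=\frac{\pi c^{3/2}\theta^4}{2\sqrt{1+\theta^2}} .
\]
So $|J_2|>3|J_1|$, and $J$ determines $c$. A ring with $c<0$ would need $|J_1|>3|J_2|$ and is excluded. In case (b) both kinds of ring are therefore excluded.

The last two paragraphs use only admissibility and harmonicity. They apply equally to the extreme ring, or the extreme Myers-Perry solution, with the same $J$. That solution thus has the same configurations $\D'_\eps$, after adding a constant to $Y$. By \eqref{approx}, its map equals $\Phi$.

By \eqref{excess}, the difference of the two functions $\sigma$ is harmonic in the half plane. It vanishes at infinity and on the axis intervals, is bounded at the corners, and is $O(|\log\rho|)$ at the origin. After odd reflection the singularities are removable, so the difference is zero. Also $\mathcal E=0$ gives $dA=0$ and $K'=0$. Hence $(h,K)$ agree with the extreme data after a shift of the angles $\phi^i$. In the Myers-Perry case, equality in (a) requires $|J_2|\le3|J_1|$ by \eqref{f}.
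\end{proof}

\begin{thebibliography}{99}
\bibitem{Dain} S.~Dain, Proof of the angular momentum-mass inequality for axisymmetric black holes, J. Differential Geom. 79 (2008) 33.
\bibitem{AK} A.~Alaee and H.~K.~Kunduri, Proof of the local mass-angular momenta inequality for $U(1)^2$ invariant black holes, arXiv:1503.03370.
\bibitem{AKK16} A.~Alaee, M.~Khuri and H.~Kunduri, Proof of the mass-angular momentum inequality for bi-axisymmetric black holes with spherical topology, arXiv:1510.06974.
\bibitem{AKK17} A.~Alaee, M.~Khuri and H.~Kunduri, Mass-angular momentum inequality for black ring spacetimes, arXiv:1705.08799.
\bibitem{AKK26} A.~Alaee, M.~Khuri and H.~Kunduri, A comparison theorem for the mass of ALE and ALF toric 4-manifolds, arXiv:2605.12352.
\bibitem{MP} R.~C.~Myers and M.~J.~Perry, Black holes in higher dimensional space-times, Ann. Phys. 172 (1986) 304.
\bibitem{PS} A.~A.~Pomeransky and R.~A.~Sen'kov, Black ring with two angular momenta, arXiv:hep-th/0612005.
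\bibitem{HKWX1} Q.~Han, M.~Khuri, G.~Weinstein and J.~Xiong, The mass-angular momentum inequality for multiple black holes, arXiv:2501.15093.
\bibitem{HKWX2} Q.~Han, M.~Khuri, G.~Weinstein and J.~Xiong, Kerr black hole uniqueness, arXiv:2608.23325.
\bibitem{LS} M.~Li and S.~Sun, Gravitational instantons and harmonic maps, preprint (2025).
\bibitem{BZ} V.~A.~Belinski and V.~E.~Zakharov, Stationary gravitational solitons with axial symmetry, Sov. Phys. JETP 50 (1979) 1.
\bibitem{BM} P.~Breitenlohner and D.~Maison, On the Geroch group, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987) 215.
\bibitem{LT} J.~Lucietti and F.~Tomlinson, Moduli space of stationary vacuum black holes from integrability, arXiv:2008.12761.
\bibitem{ST} J.~Sakamoto and S.~Tomizawa, Monodromy matrices from rod data of five-dimensional vacuum black holes, arXiv:2612.14969.
\bibitem{DMT} M.~Dunajski, L.~Mason and P.~Tod, The twistor construction of toric gravitational instantons, arXiv:2610.41867.
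\bibitem{KL} M.~G.~Krein and H.~Langer, \"Uber einige Fortsetzungsprobleme, die eng mit der Theorie hermitescher Operatoren im Raume $\Pi_\kappa$ zusammenh\"angen I, Math. Nachr. 77 (1977) 187.
\bibitem{W} G.~Weinstein, Harmonic maps with prescribed singularities into Hadamard manifolds, Math. Res. Lett. 3 (1996) 835.
\bibitem{KWY} M.~Khuri, G.~Weinstein and S.~Yamada, Stationary vacuum black holes in 5 dimensions, arXiv:1711.05229.
\bibitem{Ham} R.~S.~Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer (1975).
\bibitem{Cheng} S.~Y.~Cheng, Liouville theorem for harmonic maps, Proc. Sympos. Pure Math. 36 (1980) 147.
\bibitem{Mazur} P.~O.~Mazur, Proof of uniqueness of the Kerr-Newman black hole solution, J. Phys. A 15 (1982) 3173.
\bibitem{SZ} R.~Schoen and X.~Zhou, Convexity of reduced energy and mass angular momentum inequalities, Ann. Henri Poincar\'e 14 (2013) 1747.
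\end{thebibliography}

\end{document}
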